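\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A shrinking flow of polytopes]{A shrinking flow of polytopes and the $L_p$ Aleksandrov problem for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flow of convex polytopes in $\R^{n+1}$ whose vertices slide along fixed rays with speed given by their weighted Gauss curvature. We use it to determine the exponents $p<0$ for which the $L_p$ Aleksandrov problem for polytopes is always solvable. Every even discrete measure that is not concentrated on a great subsphere is the $L_p$ integral curvature of an origin-symmetric polytope, provided $p\ne-1,\dots,-n$. At each of these $n$ exponents the statement fails on every such support. Without symmetry, all discrete measures that are not concentrated on a closed hemisphere are $L_p$ integral curvatures exactly when $-1<p<0$. We prove the corresponding results for the $L_p$ dual Minkowski problem with any real index $q$, where $q-p$ takes the place of $-p$.
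\end{abstract}

\maketitle

\section{Introduction}

Let $U\subset S^n$, $n\ge1$, be a finite set that is not contained in a closed hemisphere, and let $\mu=\sum_{v\in U}\mu_v\delta_v$ with all $\mu_v>0$. Positive numbers $r=(r_v)_{v\in U}$ determine the polytope $Q=\conv\{r_vv:v\in U\}$, which has the origin in its interior. Let $u$ be its support function, and put $\omega_v=\{\xi\in S^n:u(\xi)=r_v\la\xi,v\ra\}$. For $p<0$ and $q\in\R$ we consider the flow
\begin{equation}\label{SF}
\frac{dr_v}{dt}=-\mu_v^{-1}r_v^{1+p}\kappa_v,\qquad \kappa_v=\int_{\omega_v}u^{-q}\,d\xi .
\end{equation}
When $q=0$, $\kappa_v$ is the exterior angle at $r_vv$, that is, the Gauss curvature carried by this vertex. So \eqref{SF} is an anisotropic shrinking Gauss curvature flow of polytopes.

Smooth flows of this kind are an established route to Minkowski type problems. Andrews \cite{And97} introduced a family of monotone quantities for anisotropic flows. Li, Sheng and Wang \cite{LSW} treated the Aleksandrov and dual Minkowski problems by a Gauss curvature flow. Sheng and Yi \cite{SY} gave a uniform treatment of the smooth $L_p$ Minkowski problem for $p>-n-1$, with even data when $p<n+1$. They normalise a shrinking flow so that its stationary points solve the problem, use a functional whose derivative has a sign by H\"older's inequality, and obtain curvature estimates from the polar body. Like them, we use a normalised flow with a monotone functional, but for a different problem.

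Let $\mathcal K_o$ be the class of convex bodies with the origin in their interior, and let $\Omega^*$ be the polar of $\Omega\in\mathcal K_o$. The $L_p$ dual curvature measure of Lutwak, Yang and Zhang \cite{LYZ} is, up to a constant factor,
\begin{equation}\label{Cpq}
\widetilde C_{p,q}(\Omega,\omega)=\int_{\nu^{-1}(\omega)}\la x,\nu\ra^{1-p}|x|^{q-n-1}\,d\mathcal H^n(x),\qquad\omega\subset S^n,
\end{equation}
where $\nu$ is the Gauss map of $\partial\Omega$. Prescribing it is the \emph{$L_p$ dual Minkowski problem}. For $q=n+1$ this is the $L_p$ Minkowski problem. For $q=0$, the measure $J_p(\Omega,\cdot)=\widetilde C_{p,0}(\Omega^*,\cdot)$ is the $L_p$ integral curvature of Huang, Lutwak, Yang and Zhang \cite{HLYZ18}, and prescribing it is their \emph{$L_p$ Aleksandrov problem}. For the polytope $Q$ above, $J_p(Q,\cdot)=\sum_vr_v^p|\omega_v|\delta_v$.

The case $p=0$ of this problem was settled by Aleksandrov \cite{Al}, and the case $p>0$ in \cite{HLYZ18}. For $p<0$, existence was proved in \cite{HLYZ18} for even measures that vanish on all great subspheres, a hypothesis that excludes every polytope. Zhao \cite{Zhao} solved the problem for origin-symmetric polytopes when $-1<p<0$. Mui \cite{Mui1} extended this to all even measures in the same range. For $p\le-1$ she gave a sufficient condition that bounds the mass of great subspheres. To our knowledge, the problem has remained open for symmetric polytopes with $p\le-1$ and arbitrary weights, and for general polytopes with any $p<0$.

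For other values of $q$ and $p<0$, even measures were treated by Huang and Zhao \cite{HZ} when $q<0$ and the measure vanishes on great subspheres, and by Mui \cite{Mui2} when $-1<p<0$ and $q<1+p$. For $q=n+1$, Zhu \cite{Zhu} solved the discrete problem for supports without essential subspaces. Shan \cite{Shan} recently gave a homological existence criterion for $q=n+1$ and all $p<0$, which covers antipodal supports and even data. For a topological approach to the discrete problem with $p=0$, see Monahan \cite{Mon}.

We rescale $Q$ so that $\sum_v\mu_vr_v^{-p}=1$. After a change of time, \eqref{SF} becomes the normalised flow
\begin{equation}\label{NSF}
\frac{dr_v}{dt}=-\frac{r_v^{1+p}\kappa_v}{\mu_v\,\eta}+r_v,\qquad\eta=\sum_{v\in U}\kappa_v .
\end{equation}
Along \eqref{NSF} the functional
\begin{equation}\label{J}
\mathcal J(Q)=\begin{cases}\dfrac1q\log\displaystyle\int_{S^n}u^{-q}\,d\xi,&q\ne0,\\[3mm]
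-\dfrac1{|S^n|}\displaystyle\int_{S^n}\log u\,d\xi,&q=0,\end{cases}
\end{equation}
is non-decreasing, and at a stationary point $\widetilde C_{p,q}(Q^*,\cdot)=\eta\mu$.

The main difficulty is the $C^0$ estimate. For $q=0$ and symmetric polytopes, $\mathcal J$ is bounded, so its values do not detect degeneration. We show that the behaviour of the flow near a degenerate polytope is governed instead by the number
\[
\tau=q-p .
\]
Roughly speaking, collapse onto a subspace of dimension less than $\tau$ continues, while collapse onto a subspace of dimension greater than $\tau$ is reversed. We then select the initial polytope by Wa\.zewski's retract principle \cite{Waz}. The idea of choosing the initial datum of a Gauss curvature flow by topology is due to Guang, Li and Wang \cite{GLW}, who used level sets of the functional.

For $A\subset U$, let $\pos A$ be the convex cone generated by $A$, and put
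\[
L(A)=\pos A\cap(-\pos A),\qquad k(A)=\dim L(A).
\]
As in \cite{Zhu}, a subspace $L$ with $0<\dim L\le n$ is \emph{essential} if $L=\pos(U\cap L)$. We call $\tau$ \emph{resonant} if it is zero or the dimension of an essential subspace. Let $G\subset O(n+1)$ be a group that preserves $\mu$, possibly the trivial group. Let $\Delta$ be the set of $G$-invariant probability vectors $b=(b_v)_{v\in U}$, and define
\[
\Sigma=\big\{b\in\Delta:\ k(\supp b)<\min\{\tau,n+1\}\big\}.
\]
The empty set is regarded as not contractible. We call $\mu$ \emph{solvable} if $\mu=\widetilde C_{p,q}(\Omega,\cdot)$ for some $\Omega\in\mathcal K_o$. Throughout, $p<0$ and $q\in\R$.

\begin{theorem}\label{main1}
Suppose that $\tau$ is not resonant and $\Sigma$ is not contractible. Then there is a $G$-invariant initial datum for which the flow \eqref{NSF} exists for all time and satisfies $C^{-1}\le r_v\le C$. Each of its limit points is stationary. In particular, $\mu=\widetilde C_{p,q}(P,\cdot)$ for a $G$-invariant polytope $P\in\mathcal K_o$.
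\end{theorem}

\begin{theorem}\label{main2}
Suppose that $U$ contains $\pm v_1,\dots,\pm v_{n+1}$ for some basis $v_1,\dots,v_{n+1}$ of $\R^{n+1}$.
\begin{itemize}
\item[(i)] If $q-p\notin\{0,1,\dots,n\}$, then every measure with support $U$ is solvable. An even measure has an origin-symmetric solution.
\item[(ii)] If $q-p\in\{0,1,\dots,n\}$, then some measure with support $U$ is not solvable. It can be chosen even when $U=-U$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main3}
Suppose that $q\ne p$ and $q-p<\dim L$ for every essential subspace $L$. Then every measure with support $U$ is solvable. In particular, this holds for every $U$ when $q-p<1$ and $q\ne p$. If $q-p\ge1$, there is a measure with $n+3$ atoms, not concentrated on a closed hemisphere, that is not solvable.
\end{theorem}

\begin{remark}
For $q=n+1$ no resonance occurs. In that case the existence part of Theorem \ref{main3} is Zhu's theorem, and Theorems \ref{main1} and \ref{main2} overlap with \cite{Shan}, so we make no claim of novelty there. We do not describe which weights are solvable at a resonant exponent. For general even measures, Proposition \ref{even} gives a sufficient condition: when $q=0$, it is enough that $\mu$ vanish on the proper subspaces of dimension at most $|p|$.
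\end{remark}

Taking $q=0$ gives the answer for the $L_p$ Aleksandrov problem.

\begin{cor}\label{cor}
Let $p<0$.
\begin{itemize}
\item[(i)] Let $U=-U$. Every even measure with support $U$ is the $L_p$ integral curvature of a body in $\mathcal K_o$ if and only if $p\notin\{-1,\dots,-n\}$. The body can then be taken to be an origin-symmetric polytope.
\item[(ii)] Every discrete measure that is not concentrated on a closed hemisphere is the $L_p$ integral curvature of a body in $\mathcal K_o$ if and only if $-1<p<0$.
\item[(iii)] Let $n=1$, and let $U$ contain exactly $N$ antipodal pairs. Every measure with support $U$ is the $L_p$ integral curvature of a polygon in $\mathcal K_o$ if and only if one of the following holds: $p>-1$; $N=0$; or $p<-1$ and $N\ge2$.
\end{itemize}
\end{cor}

Section 2 contains the monotonicity formula and the topology of $\Sigma$. In Section 3 we estimate the curvatures $\kappa_v$ of an arbitrarily degenerate polytope and derive the a priori estimates. The theorems are proved in Section 4.

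\section{Preliminary}

We write $h_\Omega$ and $\rho_\Omega$ for the support and radial functions of $\Omega$, and $B_s$ for the closed ball of radius $s$ about the origin. Put $h_v=1/r_v$. The polar of $Q$ is
\[
P=\{x:\la x,v\ra\le h_v\ \text{for all }v\in U\},
\]
and $\rho_P=1/u$. The set $F_v=\{x\in P:\la x,v\ra=h_v\}$, which may be empty, projects radially onto $\omega_v$. Hence
\begin{equation}\label{kappa}
\kappa_v=h_v\int_{F_v}|x|^{q-n-1}d\mathcal H^n,\qquad M_v:=\widetilde C_{p,q}(P,\{v\})=h_v^{-p}\kappa_v .
\end{equation}

By \eqref{Cpq}, $\widetilde C_{p,q}(\Omega,\cdot)$ has the same null sets as the surface area measure of $\Omega$. So every solution for a measure with support $U$ is a polytope whose set of facet normals is $U$. Also
\begin{equation}\label{scale}
\widetilde C_{p,q}(\lambda\Omega,\cdot)=\lambda^\tau\widetilde C_{p,q}(\Omega,\cdot)\qquad(\lambda>0).
\end{equation}

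We need three standard facts about a subset $A\subset U$; see \cite{Sch} for background on convex cones.
\begin{itemize}
\item[(a)] $L(A)$ is the smallest face of $\pos A$, so it is generated by $A\cap L(A)$. It is therefore essential when $0<k(A)\le n$. Moreover $k(U)=n+1$.
\item[(b)] The cone $A^\circ=\{y:\la y,v\ra\le0\text{ for all }v\in A\}$ spans $L(A)^\perp$. We fix a finite set $Y$ of unit vectors such that $Y\cap A^\circ$ spans $L(A)^\perp$ for every $A$.
\item[(c)] By Carath\'eodory's theorem, a unit vector $y\in\pos A$ is a non-negative combination of elements of $A$ with coefficients bounded in terms of $U$. Hence $h_P(y)\le C\max_{v\in A}h_v$.
\end{itemize}
When $\tau>0$ we put $d=\min\{\lceil\tau\rceil,n+1\}$, so that $\Sigma=\{b\in\Delta:k(\supp b)<d\}$.

Set
\[
b_v=\mu_vh_v^{p},\qquad\gamma_v=\kappa_v/\eta .
\]
Normalised $G$-invariant data $r$ correspond bijectively to the points $b$ of $\Delta^\circ=\{b\in\Delta:\text{all }b_v>0\}$. We have $\gamma\in\Delta$, and \eqref{NSF} reads
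\begin{equation}\label{bflow}
\frac{db}{dt}=|p|\,\big(b-\gamma(b)\big).
\end{equation}
We do not require every point $r_vv$ to remain a vertex during the flow.

\begin{lem}\label{mono}
The map $\gamma$ is locally Lipschitz on $\Delta^\circ$. Along \eqref{bflow},
\[
\frac{d\mathcal J}{dt}=\sum_{v\in U}\frac{(\gamma_v-b_v)^2}{b_v}\ge0 .
\]
Equality holds if and only if $\widetilde C_{p,q}(P,\cdot)=\eta\mu$.
\end{lem}

\begin{proof}
Let $r$ range over a compact subset of $(0,\infty)^U$. Then $u=\max_vr_v\la\cdot,v\ra$ is bounded away from zero and Lipschitz in $r$, and the points $r_vv$ stay a definite distance apart. If each $r_v$ changes by at most $\sigma$, then $\omega_v$ changes only within the bands
\[
\{\xi:|\la\xi,r_vv-r_{v'}v'\ra|\le2\sigma\},\qquad v'\ne v,
\]
whose measure is $O(\sigma)$. So $\kappa_v$ and $\gamma$ are locally Lipschitz.

For almost every $\xi$, $r_v\,\partial\log u/\partial r_v$ equals the indicator function of $\omega_v$. Thus $\mathcal J$ is $C^1$ and $r_v\,\partial\mathcal J/\partial r_v=-\gamma_v$. Since $\dot r_v/r_v=1-\gamma_v/b_v$,
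\[
\frac{d\mathcal J}{dt}=\sum_v\frac{\gamma_v^2}{b_v}-1=\sum_v\frac{(\gamma_v-b_v)^2}{b_v}.
\]
By \eqref{kappa}, $\gamma_v=b_v$ means $M_v=\eta\mu_v$.
\end{proof}

With $\mathcal Z_j=\sum_vb_v(\gamma_v/b_v)^j$, this derivative equals $\mathcal Z_2-\mathcal Z_1^2/\mathcal Z_0$. It is the discrete form of the expression used in \cite{And97,SY}.

\begin{lem}\label{top}
Let $\tau>0$. The set $\Sigma$ is not contractible in each of the following cases.
\begin{itemize}
\item[(i)] $G$ is trivial and every essential subspace has dimension greater than $\tau$.
\item[(ii)] $G$ is trivial and $U$ contains $\pm v_1,\dots,\pm v_{n+1}$ for a basis $v_1,\dots,v_{n+1}$.
\item[(iii)] $G=\{\pm I\}$.
\end{itemize}
\end{lem}

Case (iii) also follows from Folkman's theorem on the homology of geometric lattices \cite{Folk}. We give a direct proof.

\begin{proof}
In each case we find a vector space $Z$ and continuous maps
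\[
Z\setminus\{0\}\xrightarrow{\ \Phi\ }\Sigma\xrightarrow{\ \Psi\ }Z\setminus\{0\}
\]
such that $\Psi\Phi(z)$ is never a negative multiple of $z$. Then $\Psi\Phi$ is linearly homotopic to the identity of $Z\setminus\{0\}$, so $\Sigma$ is not contractible. If $Z=\{0\}$, the existence of $\Psi$ shows that $\Sigma$ is empty.

(i) By (a), $b\in\Sigma$ if and only if $k(\supp b)=0$. Take $Z=\R^{n+1}$ and $\Psi(b)=\sum b_vv$, which does not vanish on $\Sigma$. Let $\Phi(x)$ be the probability vector proportional to $(\la x,v\ra_+)_{v\in U}$. Its support lies in an open hemisphere, so $\Phi(x)\in\Sigma$, and $\la\Psi\Phi(x),x\ra>0$.

(ii) and (iii). In case (iii) we have $U=-U$, so again $U$ contains $\pm v_1,\dots,\pm v_{n+1}$ for some basis. Put $V_j=\operatorname{span}\{v_1,\dots,v_j\}$ for $0\le j<d$, and $V_d=\R^{n+1}$. Let $H=\{z\in\R^d:\sum z_j=0\}$. Take $Z=\R^{n+1}\times H$ in case (ii), and $Z=\{0\}\times H$ in case (iii). Define
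\[
\Psi(b)=\Big(\sum_vb_vv,\ \Big(\sum_{v\in V_j\setminus V_{j-1}}b_v-\frac1d\Big)_{j=1}^d\Big)\in Z .
\]
If $\Psi(b)=0$, then $\pos(\supp b)$ is a linear space that meets every $V_j\setminus V_{j-1}$. Its dimension is then at least $d$, so $b\notin\Sigma$.

For $(x,z)\in Z\setminus\{0\}$, write $x=\sum x_jv_j$ and set $z_j=0$ for $j>d$. Let $\Phi(x,z)$ be the probability vector proportional to the vector with entries $(\pm x_j)_++(z_j)_+$ at $\pm v_j$ and zero elsewhere. Both $v_j$ and $-v_j$ lie in its support only if $z_j>0$, and this happens for at most $d-1$ indices. Hence $\Phi(x,z)\in\Sigma$.

The first component of $\Psi\Phi(x,z)$ is a positive multiple of $x$. If $x=0$, the inner product of the second component with $z$ is a positive multiple of $\sum(z_j)_+^2>0$. So $\Psi\Phi(x,z)$ is not a negative multiple of $(x,z)$.
\end{proof}

\section{A priori estimates}

All estimates are made on the polar body $P$. Until the end of Lemma \ref{growth}, the numbers $h_v>0$ are arbitrary, and the positive constants $c,C$ depend only on $U$, $p$ and $q$ unless stated otherwise.

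For $s>0$ and $1\le j\le n+1$, define
\[
A_s=\{v\in U:h_v\le s\},\qquad a_j=\min\{s:k(A_s)\ge j\}.
\]
Thus $a_1\le\dots\le a_{n+1}$. Put
\[
g(s)=s^{\tau}\prod_{j=1}^{n+1}\min\{1,a_j/s\}.
\]
Away from the points $a_j$,
\begin{equation}\label{dg}
\frac{d\log g}{d\log s}=\tau-k(A_s).
\end{equation}
By (c),
\begin{equation}\label{proj}
|\la x,y\ra|\le Cs\qquad\text{for all }x\in P\text{ and all unit vectors }y\in L(A_s).
\end{equation}
In particular $P\subset B_{R/2}$, where $R=C_0a_{n+1}$ and $C_0\ge1$ depends only on $U$.

\begin{lem}\label{vol}
For every $s>0$,
\[
c\prod_{j=1}^{n+1}\min\{a_j,s\}\le|P\cap B_s|\le C\prod_{j=1}^{n+1}\min\{a_j,s\}.
\]
Equivalently, $s^{q-n-1}|P\cap B_s|$ is comparable to $s^pg(s)$.
\end{lem}

\begin{proof}
Put $s_j=\min\{a_j,s\}$. The spaces $L(A_{a_j})$ increase with $j$ and have dimension at least $j$. So there is an orthonormal basis with $e_j\in L(A_{a_j})$. By \eqref{proj}, $|\la x,e_j\ra|\le Cs_j$ on $P\cap B_s$. This gives the upper bound.

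For the lower bound, let $D_j=\{v:h_v<s_j\}$. Then $k(D_j)\le j-1$, so by (b) the set $Y\cap D_j^\circ$ spans a space of dimension at least $n+2-j$. Choosing $y_{n+1},y_n,\dots,y_1$ in this order, we obtain linearly independent vectors $y_j\in Y\cap D_j^\circ$. Since $Y$ is finite, $|\det(y_1,\dots,y_{n+1})|\ge c$.

We have $\la s_jy_j,v\ra\le0$ for $v\in D_j$, and $\la s_jy_j,v\ra\le s_j\le h_v$ for $v\notin D_j$. So $P\cap B_s$ contains the simplex with vertices $0,s_1y_1,\dots,s_{n+1}y_{n+1}$, whose volume is at least $c\prod s_j$.
\end{proof}

\begin{lem}\label{curv}
{\rm(i)} For every $v\in U$, either $\kappa_v=0$, or $h_v<R$ and
\[
\kappa_v\le C\int_{h_v}^{R}s^{p-1}g(s)\,ds .
\]
{\rm(ii)} Let $A\subset U$ and $s,\lambda>0$. Suppose that $L(A_s)\not\subset L(A)$ and that $h_v\ge\lambda s$ for all $v\notin A$. Then, with $c$ depending also on $\lambda$,
\[
\sum_{v\notin A}\kappa_v\ge c\,s^pg(s),\qquad\sum_{v\notin A}M_v\ge c\,g(s).
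\]
\end{lem}

\begin{proof}
(i) On $F_v$ we have $h_v\le|x|\le R/2$ and
\[
|x|^{q-n-1}\le C\int_{|x|}^{2|x|}s^{q-n-2}\,ds .
\]
The cone over $F_v\cap B_s$ with apex at the origin lies in $P\cap B_s$. Hence $h_v\mathcal H^n(F_v\cap B_s)\le(n+1)|P\cap B_s|$. By \eqref{kappa} and Fubini's theorem,
\[
\kappa_v\le C\int_{h_v}^Rs^{q-n-2}|P\cap B_s|\,ds ,
\]
and Lemma \ref{vol} applies.

(ii) By (b), some $y\in Y\cap A^\circ$ is not orthogonal to $L(A_s)$. Only finitely many vectors and subspaces occur, so the projection of $y$ to $L(A_s)$ has length at least $c$.

Let $x\in P\cap B_s$. By \eqref{proj}, the ray $x+ty$, $t\ge0$, leaves $P$ at some $t\le Cs$. It leaves through a face $F_v$ with $\la y,v\ra>0$, so $v\notin A$. Put $\Gamma=\bigcup_{v\notin A}F_v\cap B_{C's}$, with $C'$ large enough to contain all these exit points. Then $P\cap B_s$ is covered by segments of length $Cs$, parallel to $y$, that end on $\Gamma$. Therefore
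\[
|P\cap B_s|\le Cs\,\mathcal H^n(\Gamma).
\]
On $\Gamma\cap F_v$ with $v\notin A$ we have $\lambda s\le h_v\le|x|\le C's$. By \eqref{kappa} and Lemma \ref{vol},
\[
\sum_{v\notin A}\kappa_v\ge c\,s^{q-n}\mathcal H^n(\Gamma)\ge c\,s^{q-n-1}|P\cap B_s|\ge c\,s^pg(s).
\]
The second inequality of (ii) follows because $M_v\ge(\lambda s)^{-p}\kappa_v$ for $v\notin A$.
\end{proof}

Fix $\varepsilon\in(0,|p|)$ such that $\varepsilon\le|\tau-j|$ for all $j\in\{0,\dots,n\}$ with $j\ne\tau$.

\begin{lem}\label{growth}
Let $\tau>0$ and $a=a_d$. For $0<s\le R$,
\begin{equation}\label{g1}
g(s)\le Cg(a)\min\{1,(s/a)^\varepsilon\}.
\end{equation}
If $\tau$ is not resonant, then also
\begin{equation}\label{g2}
g(s)\le Cg(a)(a/s)^\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
We integrate \eqref{dg}. For $s<a$ we have $k(A_s)\le d-1<\tau$, so $\tau-k(A_s)\ge\varepsilon$. For $a\le s<a_{n+1}$ we have $d\le k(A_s)\le n$, so $\tau-k(A_s)\le0$. If $\tau$ is not resonant, (a) improves this to $\tau-k(A_s)\le-\varepsilon$. On $[a_{n+1},R]$, both $s$ and $g(s)$ change by bounded factors.
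\end{proof}

We now return to the flow, and allow the constants to depend on $\mu$. For $\tau>0$ define
\[
\psi(b)=\min\Big\{\sum_{v\notin A}b_v:\ A\subset U\text{ is $G$-invariant and }k(A)<d\Big\},\qquad b\in\Delta,
\]
where $A=\emptyset$ is allowed. For $\tau<0$ put $\psi\equiv1$. The function $\psi$ is continuous and its zero set is $\Sigma$. If $\Sigma$ is empty, then $\psi\equiv1$.

The next lemma is the key estimate. Part (i) pushes the flow towards $\Sigma$ once it is close to $\Sigma$. Part (ii) excludes all other degenerations.

\begin{lem}\label{key}
Suppose that $\tau$ is not resonant, and put $\theta=\varepsilon/|p|\in(0,1)$. There are constants $\delta\in(0,1/|U|)$ and $C_1>0$ such that the following hold for $b\in\Delta^\circ$.
\begin{itemize}
\item[(i)] If $\psi(b)\le\delta$ and $A$ attains the minimum that defines $\psi(b)$, then $\sum_{v\notin A}\gamma_v\ge2\psi(b)$.
\item[(ii)] If $\psi(b)\ge\delta$, then $\gamma_v\le C_1b_v^{1+\theta}$ for all $v\in U$.
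\end{itemize}
\end{lem}

\begin{proof}
Since $\sum\mu_vh_v^p=1$, we have $c\le\min_vh_v\le C$. So $u\le C$ on $S^n$, and $u\ge c$ on a spherical cap of fixed size. For either sign of $q$ this gives
\begin{equation}\label{eta}
\eta=\int_{S^n}u^{-q}\,d\xi\ge c .
\end{equation}

Suppose first that $\tau>0$, and let $a=a_d$. The set $\{v:h_v<a\}$ is admissible in the definition of $\psi$, and every admissible set omits a point of $A_a$. Hence
\begin{equation}\label{psia}
c\,a^p\le\psi(b)\le Ca^p .
\end{equation}

Let $A$ attain the minimum. For $v\notin A$ we have $\mu_vh_v^p\le\psi(b)\le Ca^p$, so $h_v\ge ca$. Also $k(A)<d\le k(A_a)$. Lemma \ref{curv}(ii) therefore gives
\[
\sum_{v\notin A}\kappa_v\ge c\,a^pg(a).
\]
On the other hand, Lemma \ref{curv}(i), \eqref{g1} and $p+\varepsilon<0$ give
\[
\eta\le Cg(a)a^{-\varepsilon}\int_c^\infty s^{p+\varepsilon-1}\,ds\le Cg(a)a^{-\varepsilon}.
\]
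Dividing and using \eqref{psia}, we obtain
\[
\sum_{v\notin A}\gamma_v\ge c\,a^{p+\varepsilon}\ge c\,\psi(b)^{1-\theta}.
\]
This proves (i) for small $\delta$, which we now fix. When $\tau<0$, (i) is vacuous.

For (ii), we claim that $g(s)\le Cs^{-\varepsilon}$ for $\min_vh_v\le s\le R$. If $\tau<0$, this follows from $g(s)\le s^\tau$ and $\varepsilon\le|\tau|$. If $\tau>0$ and $\psi(b)\ge\delta$, then $a\le C$ by \eqref{psia}. So $g(a)\le a^\tau\le C$, and the claim follows from \eqref{g2}. Lemma \ref{curv}(i) and \eqref{eta} now give
\[
\gamma_v\le Ch_v^{p-\varepsilon}\le C_1b_v^{1+\theta}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main1}--\ref{main3}}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $W=\{b\in\Delta^\circ:\psi(b)\le\delta\}$.

\emph{Step 1: the $C^0$ estimate outside $W$.} As long as a solution of \eqref{bflow} satisfies $\psi\ge\delta$, Lemma \ref{key}(ii) gives
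\[
\frac{db_v}{dt}\ge|p|\,b_v(1-C_1b_v^\theta).
\]
Hence $b_v(t)\ge\min\{b_v(0),C_1^{-1/\theta}\}$. So each solution either meets $W$, or exists for all time and stays in a compact subset of $\Delta^\circ$.

\emph{Step 2: some solution never meets $W$.} Suppose that every solution meets $W$. Then $\psi\not\equiv1$, so $\Sigma$ is not empty. For $b^0\in\Delta^\circ$, let $T(b^0)\ge0$ be the first time at which the solution starting from $b^0$ lies in $W$.

Let $A$ attain the minimum that defines $\psi$ at time $T=T(b^0)$. By Lemma \ref{key}(i),
\[
\frac{d}{dt}\Big|_{t=T}\sum_{v\notin A}b_v\le-|p|\,\psi(b(T))<0 .
\]
So $\psi(b(t))<\delta$ for $t$ slightly larger than $T$, while $\psi(b(t))>\delta$ for $0\le t<T$. By continuous dependence on the initial datum, $T$ is continuous on $\Delta^\circ$. Thus $\mathcal R(b^0)=b(T(b^0))$ is a retraction of $\Delta^\circ$ onto $W$.

Define $\iota:\Sigma\to W$ and $\pi:W\to\Sigma$ by
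\[
\iota(b)_v=(1-\delta)b_v+\frac{\delta}{|U|},\qquad\pi(b)_v=\frac{(b_v-\delta)_+}{\sum_{v'}(b_{v'}-\delta)_+}.
\]
Taking $A=\supp b$ shows that $\psi(\iota(b))\le\delta$. The denominator in $\pi$ is positive because $\delta<1/|U|$. The support of $\pi(b)$ lies in any set that attains $\psi(b)$, so $\pi(b)\in\Sigma$.

For $b\in\Sigma$ we have $\supp\pi\iota(b)\subset\supp b$. So the segment from $b$ to $\pi\iota(b)$ lies in $\Sigma$, and $\pi\iota$ is homotopic to the identity of $\Sigma$. But $\pi\iota=\pi\mathcal R\iota$ factors through the convex set $\Delta^\circ$. Hence $\Sigma$ is contractible, contrary to the hypothesis.

\emph{Step 3: convergence.} Take a solution that never meets $W$. By Step 1 it exists for all time and satisfies $C^{-1}\le r_v\le C$. So $\mathcal J$ is bounded along it. By Lemma \ref{mono}, the function $\sum_v(\gamma_v-b_v)^2/b_v$ is integrable on $[0,\infty)$ and uniformly continuous in $t$, so it tends to zero.

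Every limit point is therefore stationary, and its polar satisfies $\widetilde C_{p,q}(P,\cdot)=\eta\mu$. Since $\tau\ne0$, \eqref{scale} shows that $\eta^{-1/\tau}P$ is the required polytope.
\end{proof}

The estimates of Section 3 also yield an obstruction.

\begin{proposition}\label{non}
Let $\pm e\in U$. Suppose that either
\begin{itemize}
\item[(1)] $\tau\in\{1,\dots,n\}$, or
\item[(2)] $\tau>1$ and $\R e$ is the only essential subspace.
\end{itemize}
Then there is $\sigma\in(0,1)$, depending only on $U$, $p$ and $q$, with the following property. No measure $\mu$ with support $U$, $\mu_e=\mu_{-e}=1$ and $\mu(U\setminus\{\pm e\})<\sigma$ is solvable.
\end{proposition}

\begin{proof}
Suppose that $P$ is a solution. Then every $F_v$ is a facet, $h_v=h_P(v)$ and $M_v=\mu_v$. In this proof the constants do not depend on $\mu$. Put $a=a_d$.

Lemma \ref{curv}(ii), applied to the set $\{v:h_v<a\}$ with $s=a$, gives $g(a)\le C\mu(U)\le C$. Lemma \ref{curv}(i) and \eqref{g1} give
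\[
1=M_{\pm e}\le Cg(a)\min\{1,(h_{\pm e}/a)^\varepsilon\}.
\]
Therefore
\[
g(a)\ge c,\qquad h_{\pm e}\ge ca .
\]

Let $A=\{v:h_v<\lambda a\}$. By (c) and the lower bound for $h_{\pm e}$, we can fix a constant $\lambda\in(0,1)$ so small that neither $e$ nor $-e$ lies in $\pos A$. We claim that
\begin{equation}\label{lin}
L(A\cup\{\pm e\})=L(A)\oplus\R e .
\end{equation}
Indeed, let $y=y_1+t_1e$ and $-y=y_2+t_2e$ with $y_1,y_2\in\pos A$. Then $y_1+y_2=-(t_1+t_2)e$ lies in $\pos A$, so it is zero. Thus $y_1\in L(A)$. The reverse inclusion is clear.

If $L(A_a)$ is not contained in the space \eqref{lin}, then Lemma \ref{curv}(ii), applied to $A\cup\{\pm e\}$ with $s=a$, gives $\sigma>c\,g(a)\ge c$. This is false for small $\sigma$. So $L(A_a)\subset L(A)\oplus\R e$. Since $k(A)\le d-1$ and $k(A_a)\ge d$, it follows that
\[
k(A)=d-1,\qquad L(A_a)=L(A)\oplus\R e .
\]

In case (2) we have $1\le d-1\le n$. So $L(A)$ is an essential subspace that does not contain $e$, a contradiction.

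In case (1) we have $k(A_a)=d=\tau\le n$. So $a<a_{d+1}$, and $g(a_{d+1})=g(a)$ by \eqref{dg}. The positive hull of $\{v:h_v<a_{d+1}\}$ contains $L(A_a)$, and hence $\pm e$. Thus the set
\[
A'=\{v:h_v<a_{d+1}\}\cup\{\pm e\}
\]
has $k(A')=d$. Lemma \ref{curv}(ii), applied to $A'$ with $s=a_{d+1}$, again gives $\sigma>c\,g(a)\ge c$, which is false for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) The number $\tau$ is not resonant. Take $G=\{\pm I\}$ if $\mu$ is even, and $G$ trivial otherwise. If $\tau<0$, then $\Sigma$ is empty. If $\tau>0$, then $\Sigma$ is not contractible by Lemma \ref{top}. In both cases Theorem \ref{main1} applies.

(ii) For $\tau\in\{1,\dots,n\}$, apply Proposition \ref{non} with $e=v_1$ and equal small weights on $U\setminus\{\pm e\}$. For $\tau=0$, radial projection in \eqref{Cpq} gives
\[
\widetilde C_{p,p}(\Omega,S^n)=\int_{S^n}\Big(\frac{|x|}{\la x,\nu\ra}\Big)^pd\xi\le|S^n|,\qquad x=\rho_\Omega(\xi)\xi,
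\]
because $p<0$. So no measure of larger total mass is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Under the hypothesis, $\tau$ is not resonant. Take $G$ trivial. Then $\Sigma$ is empty if $\tau<0$, and is not contractible by Lemma \ref{top}(i) if $\tau>0$. Theorem \ref{main1} gives a solution.

Now let $\tau\ge1$. Let $w_0,\dots,w_{n+1}\in S^n$ be the vertices of a regular simplex, and put $U=\{w_0,\dots,w_{n+1},-w_0\}$. A vanishing non-negative combination of elements of $U$ has equal coefficients at $w_1,\dots,w_{n+1}$, and these vectors span $\R^{n+1}$. So $\R w_0$ is the only essential subspace. Proposition \ref{non} applies, by (1) if $\tau=1$ and by (2) if $\tau>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $q=0$, so that $\tau=-p>0$, and pass to polar bodies. Parts (i) and (ii) follow from Theorems \ref{main2} and \ref{main3}.

In the plane, the essential subspaces are the lines spanned by the antipodal pairs in $U$. Theorem \ref{main3} gives existence if $p>-1$ or $N=0$. Theorem \ref{main2} gives existence if $p<-1$ and $N\ge2$. The remaining cases are $p=-1$ with $N\ge1$, and $p<-1$ with $N=1$. They are cases (1) and (2) of Proposition \ref{non}.
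\end{proof}

The threshold $\tau$ also governs general even measures. The next result contains the existence theorem of \cite{HLYZ18} for $p<0$ and that of \cite{Mui1} for $-1<p<0$. Its proof follows the variational method of \cite{HLYZ18,Zhao,Mui1}, keeping track of the dimension of a degenerate maximiser.

\begin{proposition}\label{even}
Let $p<0$, $q<1$ and $q\ne p$. Let $\mu$ be an even finite Borel measure on $S^n$ that is not concentrated on a great subsphere. Suppose that $\mu(L\cap S^n)=0$ for every proper subspace $L$ with $\dim L\le q-p$. Then $\mu=\widetilde C_{p,q}(\Omega,\cdot)$ for an origin-symmetric $\Omega\in\mathcal K_o$.
\end{proposition}

\begin{proof}
On origin-symmetric compact convex sets $Q\ne\{0\}$, possibly of lower dimension, consider the dilation invariant functional
\[
\mathcal F(Q)=\mathcal J(Q)+\frac1{|p|}\log\int_{S^n}\rho_Q^{|p|}\,d\mu\in[-\infty,\infty).
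\]
Restrict it to the class $\max_{x\in Q}|x|=1$, which is compact in the Hausdorff metric. In this class $|\la\xi,v\ra|\le u(\xi)\le1$ for some unit vector $v$ depending on $Q$. Since $q<1$, the integrands in \eqref{J} are uniformly integrable, so $\mathcal J$ is finite and continuous. The function $Q\mapsto\rho_Q(v)$ is upper semicontinuous for each $v$, and so is $\mathcal F$ by Fatou's lemma. Hence $\mathcal F$ has a maximiser $Q$.

Let $L$ be the linear span of $Q$, and let $k=\dim L$. Since $\mathcal F(Q)>-\infty$, we have $\mu(L\cap S^n)>0$. Suppose that $L$ is proper, so that $k>q-p$. For small $t>0$ put $Q_t=\conv(Q\cup B_t)$. Then
\[
\int_{S^n}\rho_{Q_t}^{|p|}\,d\mu\ge\int_{S^n}\rho_Q^{|p|}\,d\mu+t^{|p|}\mu(S^n\setminus L),
\]
and $\mu(S^n\setminus L)>0$. The support function of $Q_t$ is $\max\{u,t\}$, and $|\{u<s\}|\le Cs^k$. Therefore
\[
\mathcal J(Q)-\mathcal J(Q_t)\le C\int_0^ts^{k-q-1}\,ds\le Ct^{k-q}=o(t^{|p|}).
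\]
So $\mathcal F(Q_t)>\mathcal F(Q)$ for small $t$, a contradiction. Thus $Q\in\mathcal K_o$.

For an even continuous function $\varphi$ on $S^n$, let $Q^t=\conv\{\rho_Q(v)e^{t\varphi(v)}v:v\in S^n\}$. The variational formula of \cite[Section 4]{HLYZ16} states that
\[
\frac{d}{dt}\Big|_{t=0}\mathcal J(Q^t)=-\frac{1}{\widetilde C_{0,q}(Q^*,S^n)}\int_{S^n}\varphi\,d\widetilde C_{0,q}(Q^*,\cdot).
\]
Since $\rho_{Q^t}\ge\rho_Qe^{t\varphi}$, the function
\[
t\mapsto\mathcal J(Q^t)+\frac1{|p|}\log\int_{S^n}(\rho_Qe^{t\varphi})^{|p|}\,d\mu
\]
has a maximum at $t=0$. Differentiating shows that the even measures $\widetilde C_{0,q}(Q^*,\cdot)$ and $\rho_Q^{|p|}\mu$ are proportional. Hence $\widetilde C_{p,q}(Q^*,\cdot)=\rho_Q^p\,\widetilde C_{0,q}(Q^*,\cdot)$ is a positive multiple of $\mu$. By \eqref{scale}, a dilate of $Q^*$ is a solution.
\end{proof}

\end{document}
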